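# A short proof that 2D Boussinesq temperature patches keep bounded curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gancedo and García-Juárez proved that temperature patches of the viscous, non-diffusive Boussinesq system in the plane keep a $W^{2,\infty}$ boundary for all time. We give an elementary proof of their full theorem. The difficulty is a logarithmic divergence in Duhamel's formula for $\nabla^2u$. We show that, at each point, the integrand is an exact derivative plus an integrable error. No principal values, geometric lemma, commutator estimates or Littlewood–Paley theory are used.

## 1. Introduction

Consider, on $\mathbb R^2\times[0,\infty)$, the system

$$
\partial_t\theta+u\cdot\nabla\theta=0,\qquad
\partial_tu+u\cdot\nabla u-\Delta u+\nabla\Pi=\theta e_2,\qquad
\operatorname{div}u=0. \tag{1}
$$

For an arbitrary $T>0$, we write $L^pE=L^p(0,T;E)$ and $CE=C([0,T];E)$. A *solution* means a weak solution of the Cauchy problem with $u\in L^\infty L^2\cap L^2H^1$ and $\theta\in L^\infty(L^2\cap L^\infty)$ for every $T$, taken weakly continuous in time.

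As usual, $\partial D_0\in W^{2,\infty}$ means that $\partial D_0$ is a simple closed curve with a parametrization $z_0\in W^{2,\infty}(\mathbb R/\mathbb Z)$ whose derivative does not vanish.

**Theorem** (Gancedo and García-Juárez [7, Theorem 3.1]). *Let $0<s<\frac12$ and let $u_0\in H^{1+s}$ be divergence free. Let $\theta_0=1_{D_0}$, where $D_0$ is a bounded simply connected domain with $\partial D_0\in W^{2,\infty}$. Then (1) has a unique global solution. If $X_t$ is the flow of $u$ and $D(t)=X_t(D_0)$, then for every $T>0$*

$$
\theta(t)=1_{D(t)},\qquad X_t\circ z_0\in L^\infty W^{2,\infty},
$$

*and the curvature of $\partial D(t)$ is bounded on $[0,T]$. Moreover,*

$$
u\in CH^{1+s}\cap L^2H^{2+s}\cap L^pH^{2+\mu}\cap L^qW^{2,\infty}
$$

*whenever $\mu<\frac12$, $\ 1\le p<\frac{2}{1+\mu-s}$ and $1\le q<\frac2{2-s}$.*

### Previous proofs

Danchin and Zhang [6] proved the persistence of $C^{1,\gamma}$ boundaries. The additional difficulty in the theorem is the $L^\infty$ bound on $\nabla^2u$.

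- The original proof [7] computes the singular space-time kernels explicitly and finds cancellations in them. It applies the geometric lemma of Bertozzi and Constantin [2], with a case analysis on the distance to the moving boundary. It also quotes the Sobolev theory of Hu, Kukavica and Ziane [10].
- Chae, Miao and Xue [4] gave the simplest earlier proof of this bound that I know. It also covers more general data, including non-constant patches. They introduce a good unknown and control it by commutator and smoothing estimates in Besov spaces. The remaining stationary singular integral is again bounded by the geometric lemma.
- In three dimensions, Miao and Yang [11] recently bounded the curvature directly, using the good unknown and commutator estimates for tangent vector fields. That argument controls tangential derivatives of $\nabla u$. For the full bound on $\nabla^2u$ they refer to earlier arguments.

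### What is new

The contribution is the proof, chiefly the pointwise formula (7) below. It follows from two divergence identities and one polynomial division. It uses only the size of the kernels, and it treats all points alike, whatever their distance from the boundary. This one computation replaces both the kernel analysis of [7] and the combination of good unknown, Besov estimates and geometric lemma in [4].

The ingredients have antecedents. Dividing a symbol by a tangential derivative is Chemin's idea [5], and Serfati developed a pointwise approach to tangential regularity (see [1]). Using the transport equation to compare with a stationary problem is the mechanism behind the good unknown [8, 4]. A route through tangential regularity is suggested in [7, Remark 3.3], but it is set aside there because it needs paradifferential calculus and leaves $\Delta(\partial_t-\Delta)^{-1}\theta$ to be estimated. Neither obstacle arises here. The routine part of our proof, in Section 4, follows the outline of [7].

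We quote only one result about (1), the classical theorem for smooth data.

**Smooth solutions** (Chae [3]; Hou and Li [9]). *If $m\ge3$ is an integer, $u_0,\theta_0\in H^m$ and $\operatorname{div}u_0=0$, then (1) has a solution with $u,\theta\in C([0,\infty);H^m)$.*

## 2. The key estimate

Let $\mathbb P$ be the Leray projector, let $\nabla^\perp=(-\partial_2,\partial_1)$, and put

$$
Ig(t)=\int_0^te^{\tau\Delta}g(t-\tau)\,d\tau .
$$

The velocity generated by buoyancy is

$$
v=I\,\mathbb P(\theta e_2)=I\,\nabla^\perp\partial_1\Delta^{-1}\theta . \tag{2}
$$

For a homogeneous polynomial $P$ of degree $m\ge3$, let $K^P_\tau$ be the convolution kernel of

$$
A^P_\tau=P(\partial)\,\Delta^{-1}e^{\tau\Delta}.
$$

By Gauss's theorem, the kernel of $\nabla\Delta^{-1}e^{\Delta}$ is $\frac{y}{2\pi|y|^2}(1-e^{-|y|^2/4})$. This function is smooth, and its derivatives of order $m-1$ are $O((1+|y|)^{-m})$. Scaling gives $|K_\tau^P(y)|\le C(\sqrt\tau+|y|)^{-m}$, and hence

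$$
\int_{\mathbb R^2}|K_\tau^P(y)|\,|y|^\gamma\,dy\le C\tau^{(2+\gamma-m)/2}\qquad(0\le\gamma<1). \tag{3}
$$

Here $C$ depends only on $m$, $\gamma$ and a bound for the coefficients of $P$. All Hölder norms below include the supremum norm.

**Proposition.** *Let $(u,\theta)$ be a solution with $|\theta|\le1$ and $|u|\le U$ on $\mathbb R^2\times[0,t]$. Suppose that $\theta(t)=1_{\{\varphi>0\}}$, where, for some $0<\gamma<1$,*

$$
\|\varphi\|_{C^{1,\gamma}(\mathbb R^2)}\le M,\qquad \varphi^2+|\nabla\varphi|^2\ge1\ \text{ on }\mathbb R^2. \tag{4}
$$

*Then*

$$
\|\nabla^2v(t)\|_\infty\le C_\gamma\big(1+Ut^{1/2}+Mt^{\gamma/2}\big).
$$

**Proof.** By (2), each entry of $\nabla^2v(t)$ is the distributional limit, as $\varepsilon\to0$, of the smooth functions

$$
F_\varepsilon=\int_\varepsilon^tA_\tau^P\theta(t-\tau)\,d\tau ,
$$

where $\pm P$ is a monomial of degree four. It suffices to bound $F_\varepsilon(x)$ uniformly in $\varepsilon$ and $x$. Fix $x$ and write $f=\theta(t)$.

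*Freeze the time.* The transport equation gives

$$
\theta(t-\tau)-f=\operatorname{div}\int_{t-\tau}^tu\theta\,dt',
$$

and the integral is bounded by $U\tau$. Move the divergence onto the kernel and use (3) with $m=5$ and no weight:

$$
\|A^P_\tau\theta(t-\tau)-A^P_\tau f\|_\infty\le CU\tau^{-1/2}. \tag{5}
$$

*Freeze a tangent field.* We have

$$
|\nabla(\varphi\cos y_1)|^2+|\nabla(\varphi\sin y_1)|^2=\varphi^2+|\nabla\varphi|^2\ge1 .
$$

So we can choose $g(y)=c\cos y_1$ or $g(y)=c\sin y_1$, with $0<c\le\sqrt2$, such that $W=\nabla^\perp(g\varphi)$ has length one at $x$. Put $\ell=W(x)$. Then $|\ell-W(x-y)|\le CM|y|^\gamma$ for all $y$.

The field $Wf=\nabla^\perp\big(g\max(\varphi,0)\big)$ is divergence free, so

$$
\ell\cdot\nabla f=\operatorname{div}\big((\ell-W)f\big).
$$

Again move the divergence onto the kernel. For any homogeneous cubic $Q$, estimate (3) with $m=4$ gives

$$
\big|A^Q_\tau(\ell\cdot\nabla f)(x)\big|\le CM\tau^{\gamma/2-1}. \tag{6}
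$$

*Divide.* Let $n$ be a unit vector orthogonal to $\ell$. The homogeneous quartic $P(\xi)-P(n)|\xi|^4$ vanishes on the line $\ell\cdot\xi=0$. Therefore

$$
P(\xi)=P(n)|\xi|^4+(\ell\cdot\xi)\,Q(\xi)
$$

for a homogeneous cubic $Q$. Expanding in the orthonormal basis $(\ell,n)$ shows that the coefficients of $Q$ are bounded by an absolute constant. Thus

$$
A^P_\tau f=P(n)\,\Delta e^{\tau\Delta}f+A_\tau^Q(\ell\cdot\nabla f).
$$

Together with (5) and (6), this yields

$$
\boxed{\,A_\tau^P\theta(t-\tau)(x)=P(n)\,\frac{d}{d\tau}\,e^{\tau\Delta}f(x)+O\big(U\tau^{-1/2}+M\tau^{\gamma/2-1}\big).} \tag{7}
$$

Integrate over $\varepsilon<\tau<t$. Since $n$ does not depend on $\tau$, the first term gives $P(n)(e^{t\Delta}f-e^{\varepsilon\Delta}f)(x)$, which has modulus at most $1$. The error gives at most $C_\gamma(Ut^{1/2}+Mt^{\gamma/2})$. ∎

## 3. Standard facts

From now on, constants may depend on $T$, the data and the exponents.

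**The heat equation.** For $r\in\mathbb R$:

- **(H1)** $\|e^{t\Delta}f\|_{H^{r+k}}\le Ct^{-k/2}\|f\|_{H^r}$ for $k\ge0$ and $0<t\le T$.
- **(H2)** If $g\in L^\infty H^r$, then $Ig\in CH^{r+k}$ for every $k<2$.
- **(H3)** If $f\in H^r$ and $g\in L^2H^{r-1}$, then $e^{t\Delta}f$ and $Ig$ belong to $CH^r\cap L^2H^{r+1}$.

Plancherel's theorem gives (H1), integration of (H1) gives (H2), and (H3) is the energy estimate. We also use that $\mathbb P$ is bounded on $H^r$, and that $H^{1+\sigma}(\mathbb R^2)$ is an algebra contained in $C^{0,\sigma}$ for $0<\sigma<1$.

**Flow lemma.** *Let $u$ be bounded, continuous and divergence free, with $\nabla u\in L^1C^{0,\gamma}$ for some $0<\gamma\le1$. Then the maps $X_t$ are area-preserving diffeomorphisms, and $\nabla X_t$ and $\nabla (X_t^{-1})$ are bounded in $C^{0,\gamma}$ for $t\le T$.*

**Proof.** The matrix $J=\nabla X_t$ solves $\dot J=\nabla u(X_t,t)J$ with $J(0)=\mathrm{Id}$. Hence $\det J=1$ and $|J|\le C$. It follows that

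$$
\frac d{dt}|J(x)-J(y)|\le\|\nabla u\|_\infty|J(x)-J(y)|+C\|\nabla u\|_{C^{0,\gamma}}|x-y|^\gamma .
$$

Apply Gronwall's inequality. The same argument applies to the backward flow. ∎

## 4. Proof of the theorem

### Step 1. Existence

Mollify the data and take the corresponding smooth solutions. They satisfy $0\le\theta\le1$ and $\|\theta(t)\|_2\le\|\theta_0\|_2$. Their vorticity solves $\partial_t\omega+u\cdot\nabla\omega-\Delta\omega=\partial_1\theta$. The energy estimates for $u$ and $\omega$ give

$$
\|u(t)\|_2\le\|u_0\|_2+t\|\theta_0\|_2,\qquad
\frac d{dt}\|\omega\|_2^2+\|\nabla\omega\|_2^2\le\|\theta_0\|_2^2 .
$$

So the velocities are bounded in $L^\infty H^1\cap L^2H^2$. By the equation, their time derivatives are bounded in $L^2L^2$.

Along a subsequence, the velocities converge strongly in $L^2_{\rm loc}$ by the Aubin–Lions lemma, and the temperatures converge weakly-$*$. The limit is a global solution with

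$$
u\in L^\infty H^1\cap L^2H^2,\qquad 0\le\theta\le1 .
$$

With $v$ as in (2), Duhamel's formula reads

$$
u=a+b+v,\qquad a=e^{t\Delta}u_0,\qquad b=-I\,\mathbb P(u\cdot\nabla u).
$$

### Step 2. The flow is $C^{1,s}$

By the Hölder and Sobolev inequalities, multiplication maps $H^1\times H^1$ boundedly into $W^{1,2/(2-s)}\subset H^s$. Hence $u\cdot\nabla u\in L^2H^s$, and (H3) gives

$$
a,\,b\in CH^{1+s}\cap L^2H^{2+s}. \tag{8}
$$

Since $\theta\in L^\infty L^2$, (H2) gives $v\in CH^{1+s}$. Thus $u\in CH^{1+s}$, and in particular $u$ is bounded and continuous.

For a homogeneous cubic $P$, (3) gives $\|A^P_\tau\theta\|_\infty\le C\tau^{-1/2}$ and $\|\nabla A^P_\tau\theta\|_\infty\le C\tau^{-1}$. By interpolation, $\|A^P_\tau\theta\|_{C^{0,s}}\le C\tau^{-(1+s)/2}$, which is integrable on $(0,T)$. So $\nabla v\in L^\infty C^{0,s}$.

With (8), this shows that $\nabla u\in L^2C^{0,s}$. The flow lemma therefore applies with $\gamma=s$.

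### Step 3. Transport of the patch, and uniqueness

Let $(\tilde u,\tilde\theta)$ be any solution with the same data, and put $w=\tilde u-u$. Fix $t\le T$ and $\chi\in C_c^\infty(\mathbb R^2)$.

The function $\zeta(t')=\chi\circ X_t\circ X_{t'}^{-1}$ is Lipschitz in space and time, compactly supported, and transported by $u$. It satisfies $\|\nabla\zeta(t')\|_2\le C\|\nabla\chi\|_2$. Testing the equation for $\tilde\theta$ with $\zeta$ gives

$$
\int(\tilde\theta(t)-1_{D(t)})\,\chi\,dx=\int_0^t\!\!\int\tilde\theta\,w\cdot\nabla\zeta\,dx\,dt'.
$$

Hence

$$
\|\tilde\theta(t)-1_{D(t)}\|_{H^{-1}}\le C\int_0^t\|w\|_2\,dt' . \tag{9}
$$

Taking $(\tilde u,\tilde\theta)=(u,\theta)$ shows that $\theta(t)=1_{D(t)}$.

In general, Ladyzhenskaya's inequality gives $\partial_tw\in L^2H^{-1}$, so we may test the equation for $w$ with $w$. By (9),

$$
\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2\le\|\nabla u\|_\infty\|w\|_2^2+C\|w\|_{H^1}\int_0^t\|w\|_2\,dt' .
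$$

By Young's inequality, $E(t)=\|w(t)\|_2^2+\int_0^t\|w\|_2^2\,dt'$ satisfies $E'\le C(1+\|\nabla u\|_\infty)E$. Since $E(0)=0$, we get $w=0$. Then $\tilde\theta=\theta$ by (9).

### Step 4. Sobolev regularity

By Step 2, $D(t)$ has constant area and bounded perimeter. Therefore

$$
\|\theta(\cdot+h,t)-\theta(\cdot,t)\|_2^2=\|\theta(\cdot+h,t)-\theta(\cdot,t)\|_1\le C\min(|h|,1).
$$

Integrating against $|h|^{-2-2\sigma}\,dh$ shows that $\theta\in L^\infty H^\sigma$ for all $0<\sigma<\frac12$. By (H2),

$$
v\in L^\infty H^{2+\mu}\qquad\text{for all }\mu<\tfrac12. \tag{10}
$$

With (8), this gives $u\in L^2H^{2+s}$. Since $H^{1+s}$ is an algebra, $u\cdot\nabla u\in L^2H^{1+s}$. Now (H3) and (H1) give

$$
b\in L^\infty H^{2+s}\cap L^2H^{3+s},\qquad
\|a(t)\|_{H^r}\le Ct^{-(r-1-s)/2}\quad(r\ge1+s). \tag{11}
$$

Let $\mu$ and $p$ be as in the theorem. We may assume $2+\mu>1+s$, since otherwise $u\in CH^{2+\mu}$ already. Taking $r=2+\mu$ in (11) gives $a\in L^pH^{2+\mu}$. The same holds for $v$ by (10). It holds for $b$ by (11), because either $\mu\le s$, or else $p<2$. Hence $u\in L^pH^{2+\mu}$.

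### Step 5. Second derivatives and curvature

Recall that $H^r\subset W^{2,\infty}$ for $r>3$. Given $q<2/(2-s)$, take $r>3$ close enough to $3$ in (11). This gives $a\in L^qW^{2,\infty}$. Also $b\in L^2W^{2,\infty}$, and $q<2$.

To treat $v$, choose a defining function $\varphi_0\in C^{1,1}(\mathbb R^2)$ such that $D_0=\{\varphi_0>0\}$, $\nabla\varphi_0\neq0$ on $\{\varphi_0=0\}$, and $\varphi_0=-1$ near infinity. Such a function is obtained by gluing local graph equations of $\partial D_0$ and the constants $\pm1$ with a partition of unity. By compactness,

$$
\inf_{\mathbb R^2}\big(\varphi_0^2+|\nabla\varphi_0|^2\big)>0.
$$

Put $\varphi=\lambda\,\varphi_0\circ X_t^{-1}$ with $\lambda>0$. By Step 3, $\theta(t)=1_{\{\varphi>0\}}$. By Step 2, $\|\varphi\|_{C^{1,s}}\le C\lambda$ and $|\nabla\varphi|\circ X_t\ge\lambda|\nabla\varphi_0|/C$. For a large fixed $\lambda$, condition (4) therefore holds with $\gamma=s$, uniformly in $t\le T$.

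The Proposition gives $\nabla^2v\in L^\infty L^\infty$, and $v$ and $\nabla v$ are bounded by Step 2. Hence

$$
u\in L^qW^{2,\infty}.
$$

Finally, apply the flow lemma with $\gamma=1$. The parametrization $z=X_t\circ z_0$ of $\partial D(t)$ has derivative $z'=\nabla X_t(z_0)\,z_0'$. This derivative is bounded, Lipschitz and bounded away from zero, uniformly in $t\le T$. So $z\in L^\infty W^{2,\infty}$, and the curvature, whose modulus is at most $|z''|/|z'|^2$, is bounded. ∎
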